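\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Static extremal horizons]{Static extremal horizons in higher-dimensional Einstein--Maxwell theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In four-dimensional Einstein--Maxwell theory with zero cosmological constant, the only charged static near-horizon geometry is $AdS_2\times S^2$. We prove that rigidity fails in every dimension $D\geq6$, even for rotationally symmetric horizons: the sphere $S^{D-2}$ carries at least $\lfloor D/2\rfloor-2$ static, purely electric extremal horizons that are not Einstein and are pairwise non-homothetic. The same proof gives warped Freund--Rubin vacua.

In dimension five we prove, without any symmetry assumption, that a static near-horizon geometry with non-exact rotation form is locally $AdS_3\times S^2$. This answers a question of Kunduri and Lucietti. We also classify the five-dimensional static electric horizons that admit one Killing field, and deduce that the bound $D\geq 6$ above is sharp.
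\end{abstract}

\maketitle

\section{Introduction}

A degenerate Killing horizon in a spacetime of dimension $D=n+2$ has a \emph{near-horizon geometry}
\[
2\,dv\Big(d\rho-2\rho X+\tfrac12\rho^2F\,dv\Big)+g,
\]
where $g$ is a Riemannian metric on a cross-section $M^n$, $X$ is a one-form on $M$ (the rotation form), and $F$ is a function on $M$. Throughout, $M$ is closed and connected. The geometry is \emph{static} if $\partial_v$ is hypersurface orthogonal, and in that case $dX=0$. Static vacuum horizons are Ricci-flat \cite{CRT}. In Einstein--Maxwell theory with zero cosmological constant, Chru\'sciel and Tod \cite{CT} showed that the only charged static solution with $D=4$ is $AdS_2\times S^2$. For $D\geq5$ the classification is an open problem \cite{KL1,KL2,Lu}. This paper deals with two classes of static solutions.

The first consists of the \emph{electric horizons}. Here $X=d\log f$ for a positive function $f$, and the spacetime is a warped product $f^2g_{AdS_2}+g$; see \cite{KLR,KL1}. The field equations are the case $m=2$ of
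\begin{align}
Rc&=\frac mf\nabla df+\frac{\mu^2\varepsilon}{n-1}f^{-2m}g,\label{e1}\\
\frac{\Delta f}{f}+\mu\frac{|\nabla f|^2}{f^2}&=\mu\big(\varepsilon f^{-2m}-f^{-2}\big),\qquad \mu:=m-1,\label{e2}
\end{align}
where $Rc$ is the Ricci tensor of $g$ and $\varepsilon>0$ is a constant. We allow any integer $m\geq2$. The equations then describe the Freund--Rubin vacua $f^2g_{AdS_m}+g$, whose flux is a constant multiple of the volume form of $AdS_m$. Replacing $(g,f,\varepsilon)$ by $(c^2g,cf,c^{2\mu}\varepsilon)$, one can always take $\varepsilon=1$.

Solutions with constant $f$ are positive Einstein manifolds. The round sphere is the horizon of the extremal Reissner--Nordstr\"om black hole. For $D=5$, Kunduri and Lucietti \cite{KL1} classified the electric horizons with $U(1)^2$ symmetry and found an explicit family on $S^3$ with nonconstant $f$. For $(m,n)=(4,7)$ there is an explicit $SO(7)$-invariant solution of de Wit and Nicolai \cite{dWN}. Warped solutions on spheres have also been computed numerically: by Kinoshita \cite{Ki} with a positive cosmological constant, by Dahlen and Zukowski \cite{DZ} for $m\geq3$ with positive, zero and negative cosmological constant, and by Horowitz, Kolanowski and Santos \cite{HKS} for $D=5$ with a negative one. We know of no earlier existence proof for electric horizons with nonconstant $f$ in any dimension $D\geq6$.

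\begin{thm}\label{t1}
Let $n\geq4$ and $m\geq2$. For each $j=1,\dots,\lfloor n/2\rfloor-1$ there is a smooth $O(n)\times\mathbb Z_2$-invariant solution $(g_j,f_j)$ of \eqref{e1}--\eqref{e2} on $S^n$ such that the critical set of $f_j$ consists of the two poles and $2j-1$ hyperspheres. The metrics $g_j$ have nonconstant scalar curvature, and no two of them are homothetic.
\end{thm}

Thus, for $D\geq6$, a static extremal horizon is not determined by its topology and charge, even among conformally flat horizons, and the number of solutions is unbounded as $D\to\infty$. For $(m,n)=(4,7)$ the theorem gives two warped $SO(7)$-invariant vacua of eleven-dimensional supergravity.

The second class consists of the five-dimensional static horizons for which $X$ is \emph{not exact}. It contains $AdS_3\times S^2$, the near-horizon geometry of the supersymmetric black ring. By \cite[Section 3.2]{KL1}, in this class $F$ and the electric field vanish. For any value of the Chern--Simons coupling, the field equations on the oriented manifold $M^3$ become
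\begin{equation}\label{ring}
\begin{gathered}
Rc=2\nabla X+2X\otimes X-2B\otimes B+\tfrac43|B|^2g,\qquad
\dv X+2|X|^2=\tfrac23|B|^2,\\
dX=0,\qquad \dv B=0,\qquad dB=-2X\wedge B.
\end{gathered}
\end{equation}
These are equations (9)--(11) of \cite{KL1} with $h=-2X$, where $B$ is the Hodge dual of the closed magnetic two-form. Kunduri and Lucietti showed that $AdS_3\times S^2$ is the only solution with $U(1)^2$ symmetry, and asked whether this holds without symmetry. It does.

\begin{thm}\label{t2}
Let $(M^3,g,X,B)$ satisfy \eqref{ring}, with $X$ not exact. Then $X$ is parallel, $B=\pm\sqrt3\,X$, and $M\cong S^1\times S^2$ is a quotient of the product of a line with a round sphere of curvature $4|X|^2$. The near-horizon geometry is locally $AdS_3\times S^2$.
\end{thm}

For five-dimensional electric horizons we reduce the symmetry assumption of \cite{KL1} from two commuting Killing fields to one.

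\begin{thm}\label{t3}
Let $(M^3,g,f)$ satisfy \eqref{e1}--\eqref{e2} with $\varepsilon=1$, and suppose that its universal cover has a nonzero Killing field. Then the universal cover is $S^3$, and one of the following holds.

{\rm(i)} $f=1$ and $g$ is round.

{\rm(ii)} There is a constant $\lambda>1$ such that, outside two circles,
\begin{equation}\label{family}
g=\frac{df^2}{(f^{-\mu}-\lambda^{-1})(\lambda-f^{-\mu})}+(f^{-\mu}-\lambda^{-1})\,d\varphi_1^2+(\lambda-f^{-\mu})\,d\varphi_2^2 .
\end{equation}
Here $\lambda^{-1}<f^{-\mu}<\lambda$, and the periods of the angles $\varphi_1,\varphi_2$ are fixed by smoothness.
\end{thm}

For $m=2$, case (ii) is the family of \cite{KL1}. A curvature condition can replace the symmetry assumption.

\begin{thm}\label{t4}
Let $(M^3,g,f)$ satisfy \eqref{e1}--\eqref{e2}. If $Rc$ has a multiple eigenvalue at each point of some nonempty open set, then $f$ is constant and $g$ has constant curvature.
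\end{thm}

By Theorems \ref{t1} and \ref{t4} and the theorem of Chru\'sciel and Tod, \emph{a non-round $SO(D-2)$-invariant electric horizon on $S^{D-2}$ exists if and only if $D\geq6$}. We do not obtain a complete classification for $D=5$. Electric horizons with no Killing field, and horizons with a magnetic field and exact $X$, are not covered by our results.

\medskip
Theorem \ref{t1} is proved by shooting from a pole. Following a method of B\"ohm \cite{Bo} for Einstein metrics, we count the critical points of $f$ up to the orbit of maximal weighted volume. The count is zero when the flux is switched off. Near the round solution it is governed by the spherical harmonic of degree $n-1$, a zero mode known from the linear analysis in \cite{DZ,HKS}. A solution on the sphere appears whenever the count changes.

Theorems \ref{t2} and \ref{t3} rest on Bochner identities that produce a special Killing field, after which the equations descend to a surface. In Theorem \ref{t2} the field is the one introduced by Dunajski and Lucietti \cite{DL}; their theorem was extended to general matter by Colling \cite{Co}. We give a short direct proof of the case that we need. Theorem \ref{t4} uses a local structure theorem of Shin \cite{Sh}.

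Section 2 collects general facts about \eqref{e1}--\eqref{e2}. Section 3 constructs the solutions with $n\geq4$, and Section 4 treats \eqref{ring}. Section 5 treats electric horizons with $n=3$ and ends with the proofs of the four theorems.

\section{Manifolds satisfying the horizon equations}

We identify vector fields and one-forms by the metric, write $R$ for the scalar curvature, and put $|U\wedge V|^2=|U|^2|V|^2-\langle U,V\rangle^2$. We use Qian's version of Myers' theorem \cite{Qi}: a complete manifold with a positive function $f$ such that $Rc-\frac mf\nabla df\geq cg$, for constants $m,c>0$, is compact. In particular, a solution of \eqref{e1} on $M$ has a compact universal cover.

\begin{lemma}\label{unique}
Let $(M^n,g,f)$ satisfy \eqref{e1}. Then the homothety class of $g$ determines $f$ up to a constant factor. Every Killing field preserves $f$, and if $R$ is constant, then $f$ is constant.
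\end{lemma}

\begin{proof}
The trace of \eqref{e1} is $R=m\Delta f/f+cf^{-2m}$ with $c>0$. Multiplying $f$ by a constant, we may take $c=1$. Suppose that $f_1,f_2$ are two positive solutions of this scalar equation. At a maximum point of $f_1/f_2$ we have $\Delta f_1/f_1\leq\Delta f_2/f_2$, and hence $f_1\leq f_2$. So $f_1\leq f_2$ everywhere, and by symmetry $f_1=f_2$. This proves the first two assertions. Integrating the equation gives $\int R>0$. If $R$ is constant, the equation therefore has a constant solution, which must be $f$.
\end{proof}

The next lemma is essentially the argument of \cite{CT}, written for general $m$.

\begin{lemma}\label{surface}
Let $f>0$ be a function on a connected surface $\Sigma$ that satisfies \eqref{e2} with $\varepsilon=1$, and suppose that $\nabla df=\sigma g$ for a function $\sigma$.

{\rm(i)} The function $f^\mu|\nabla f|^2+f^\mu+f^{-\mu}$ is constant. At a critical point of $f$ we have $2\sigma=\mu f^{-1}(f^{-2\mu}-1)$.

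{\rm(ii)} If $\Sigma$ is closed, then $f$ is constant. Hence every closed solution of \eqref{e1}--\eqref{e2} with $n=2$ has constant $f$.
\end{lemma}

\begin{proof}
We have $d|\nabla f|^2=2\sigma\,df$, and \eqref{e2} says that
\[
2\sigma=\mu\big(f^{1-2m}-f^{-1}-f^{-1}|\nabla f|^2\big).
\]
These two equations give (i).

For (ii), we may assume that $\Sigma$ is oriented, with rotation $J$ by a right angle. Suppose that $f$ is not constant. By (i), $f^\mu+f^{-\mu}$ takes the same value at the maximum and the minimum of $f$. So these extreme values are $\beta$ and $\beta^{-1}$ for some $\beta>1$. Let $\sigma_+$ and $\sigma_-$ be the values of $\sigma$ at a maximum point and a minimum point. By (i), both are nonzero and $|\sigma_-|=\beta^{2m}|\sigma_+|$.

On the other hand, $J\nabla f$ is a Killing field. It vanishes at the two points and rotates the tangent planes there with speeds $|\sigma_\pm|$. An isometry is determined by its one-jet at a point, so the least period of the flow equals both $2\pi/|\sigma_+|$ and $2\pi/|\sigma_-|$. This is a contradiction. Finally, for $n=2$, equation \eqref{e1} forces $\nabla df$ to be a multiple of $g$.
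\end{proof}

We also recall the weighted Bochner--Yano formula.

\begin{lemma}\label{yano}
Let $w>0$ be a function and $V$ a vector field on $M$ with $\dv(wV)=0$. Then
\[
\int_M\Big\{\nabla_iV_j\nabla_jV_i+(Rc-\nabla d\log w)(V,V)\Big\}\,w\,dV_g=0 .
\]
\end{lemma}

\begin{proof}
By the Ricci identity and $\dv V=-V(\log w)$, the integrand is $\dv(w\nabla_VV)$.
\end{proof}

\section{Electric horizons with $n\geq4$}

In this section $k=n-1\geq3$, and we look for solutions of the form
\[
g=dt^2+b(t)^2g_{S^k},\qquad f=e^{A(t)} .
\]
We use the scaling freedom to set $A(0)=0$, and take $\varepsilon\in[0,1]$ as the shooting parameter. Put
\[
x=A',\qquad y=\frac{b'}b,\qquad \theta=mx+ky,
\]
\[
G=\mu\big(\varepsilon e^{-2mA}-e^{-2A}\big),\qquad W=\frac{\mu^2\varepsilon}{k}e^{-2mA}.
\]
Equation \eqref{e2}, and the radial and tangential parts of \eqref{e1}, are respectively
\begin{align}
x'&=-\theta x+G,\label{ox}\\
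\theta'&=-mx^2-ky^2-W,\label{ot}\\
y'&=-\theta y+(k-1)b^{-2}-W.\label{oy}
\end{align}

\begin{lemma}\label{pole}
Near $t=0$ there is a solution $(A,b)$ of \eqref{ox}--\eqref{oy}, analytic in $(t,\varepsilon)$, with $A$ even, $b$ odd, $A(0)=0$ and $b'(0)=1$. In particular, $(g,f)$ is smooth at the pole $t=0$.
\end{lemma}

\begin{proof}
Let $z=y-1/t$ and $u=(A,x,z)$. Equations \eqref{ox} and \eqref{ot} take the form
\[
u'=-\frac1tNu+Q(u,\varepsilon),\qquad N(A,x,z)=(0,\;kx,\;2z-mx),
\]
with $Q$ entire. The eigenvalues of $N$ are $0,k,2$, so $s^N$ is bounded for $0<s\leq1$. Solutions with $u(0)=0$ are the fixed points of
\[
u(t)\longmapsto t\int_0^1s^N\,Q\big(u(st),\varepsilon\big)\,ds .
\]
For small $\delta$, this map is a contraction of the unit ball of bounded holomorphic functions on $\{|t|<\delta,\ |\varepsilon|<2\}$. By uniqueness, $A$ is even and $x,z$ are odd. Set $b=t\exp\int_0^tz$.

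It remains to verify \eqref{oy}. Let $E=y'+\theta y-(k-1)b^{-2}+W$. Inserting \eqref{ox} and \eqref{ot} into $\theta'=mx'+ky'$ gives
\[
kE=\theta^2-mx^2-ky^2-k(k-1)b^{-2}+(k-1)W-mG .
\]
Differentiating, and using $W'=-2mxW$, we get
\[
kE'=-2kyE-mx\Big(2kW+2G+\frac{dG}{dA}\Big)=-2kyE .
\]
So $b^2E$ is constant. As $t\to0$, $kb^2E$ tends to $k^2-k-k(k-1)=0$. Hence $E=0$.
\end{proof}

We extend this solution to its maximal interval of existence. Note that $\theta$ is the logarithmic derivative of the weighted volume $f^mb^k$ of the orbits.

\begin{lemma}\label{equator}
For every $\varepsilon\in[0,1]$, the function $\theta$ has a first zero $T(\varepsilon)$, and $T$ is continuous. If $\varepsilon=0$, then $x<0$ on $(0,T(0)]$.
\end{lemma}

\begin{proof}
If $\varepsilon=0$, then $(f^mb^kx)'=f^mb^kG<0$. So $x<0$ for $t>0$, as long as the solution exists.

Now let $\varepsilon\in[0,1]$, and let $(0,T)$ be the maximal interval on which the solution exists and $\theta>0$. Fix $t_0\in(0,T)$. By \eqref{ot}, we have $0<\theta\leq\theta(t_0)$ on $[t_0,T)$ and
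\begin{equation}\label{L2}
\int_{t_0}^T(mx^2+ky^2+W)\,dt\leq\theta(t_0).
\end{equation}
Let $U(A)=-\int_0^AG\,dA$. By \eqref{ox}, $\frac12x^2+U(A)$ has derivative $-\theta x^2$, so $U(A)\leq0$ on $(0,T)$. Since $\varepsilon\leq1$, we have $U(A)>0$ for $A>0$. Therefore $A\leq0$ on $(0,T)$.

We claim that $T<\infty$. If $\varepsilon>0$, then $W\geq\mu^2\varepsilon/k$, and the claim follows from \eqref{L2}. If $\varepsilon=0$, then $x<0$ and $x'\leq\theta(t_0)|x|-\mu$ on $[t_0,T)$. So $|x|\geq\min\{|x(t_0)|,\mu/\theta(t_0)\}$ there, and the claim again follows from \eqref{L2}.

Since $T<\infty$, \eqref{L2} and the Cauchy--Schwarz inequality show that $A$ and $\log b$ are bounded on $[t_0,T)$. Then $x$ is bounded by \eqref{ox}, and so is $y=(\theta-mx)/k$. Thus the solution extends past $T$, and $\theta(T)=0$. At $T$ either $W>0$ or $x\neq0$, so $\theta'(T)<0$. Continuity of $T$ follows from continuous dependence on $\varepsilon$.
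\end{proof}

\begin{lemma}\label{nearround}
If $\varepsilon<1$ is close enough to $1$, then $x$ has at least $\lfloor n/2\rfloor-1$ zeros in $(0,T(\varepsilon))$.
\end{lemma}

\begin{proof}
For $\varepsilon=1$ the solution is $A=0$, $b=\ell\sin(t/\ell)$, where $\ell=k/\mu$. So $T(1)=\pi\ell/2$. Let
\[
p=1-2\mu\,\frac{\partial A}{\partial\varepsilon}\Big|_{\varepsilon=1}.
\]
Then $p(0)=1$, $p'(0)=0$, and $x/(1-\varepsilon)\to p'/(2\mu)$ uniformly on $[0,T(1)]$ as $\varepsilon\to1$. Differentiating \eqref{ox} in $\varepsilon$ and writing $s=t/\ell$, we obtain
\[
p_{ss}+k\cot s\;p_s+2k^2p=0 .
\]
This is the equation of the zonal harmonic of degree $k$ on $S^{k+1}$, whose eigenvalue is $k(k+k)$. So $p$ is a multiple of the Gegenbauer polynomial $C_k^{(k/2)}(\cos s)$. This polynomial is even or odd and has $k$ simple roots in $(-1,1)$. Hence $p_s$ has $k-1$ simple zeros in $(0,\pi)$, placed symmetrically about $\pi/2$. Of these, $\lfloor(k-1)/2\rfloor=\lfloor n/2\rfloor-1$ lie in $(0,\pi/2)$. The corresponding sign changes persist for $\varepsilon$ near $1$.
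\end{proof}

\begin{lemma}\label{shoot}
For each $j=1,\dots,\lfloor n/2\rfloor-1$, there is $\varepsilon_j\in(0,1)$ for which the solution closes up to a smooth $O(n)\times\mathbb Z_2$-invariant solution on $S^n$, and $f'$ has exactly $2j-1$ zeros between the poles.
\end{lemma}

\begin{proof}
Let $\varepsilon\in[0,1)$. At $t=0$ we have $G=\mu(\varepsilon-1)<0$. If $x$ and $G$ vanished together at some $t>0$, then uniqueness for \eqref{ox}, regarded as a second-order equation for $A$ with given coefficient $\theta$, would make $A$ constant and $G\equiv0$. So there is a continuous function $\alpha(t,\varepsilon)$ with
\[
(-G,-x)=\sqrt{G^2+x^2}\,(\cos\alpha,\sin\alpha),\qquad \alpha(0,\varepsilon)=0 .
\]
At a zero of $x$ we have $\alpha'=x'/G$. This equals $1/(k+1)$ at $t=0$, and equals $1$ at every zero with $t>0$. Thus $\alpha$ crosses the multiples of $\pi$ only upwards. If $\Phi(\varepsilon)=\alpha(T(\varepsilon),\varepsilon)$, it follows that $x$ has exactly $\lfloor\Phi(\varepsilon)/\pi\rfloor$ zeros in $(0,T(\varepsilon)]$.

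By Lemma \ref{equator}, $\Phi$ is continuous on $[0,1)$ and $\Phi(0)<\pi$. By Lemma \ref{nearround}, $\Phi(\varepsilon)>(\lfloor n/2\rfloor-1)\pi$ for $\varepsilon$ near $1$. So there is $\varepsilon_j\in(0,1)$ with $\Phi(\varepsilon_j)=j\pi$.

At $T=T(\varepsilon_j)$ we have $x=\theta=0$, and hence $A'=b'=0$. The equations for $(A,b)$ are invariant under $t\mapsto2T-t$, so the solution is symmetric about $T$. It therefore closes smoothly at $t=2T$, by Lemma \ref{pole}. Since $x$ has $j$ zeros in $(0,T]$, the last of them at $T$, it has $2j-1$ zeros in $(0,2T)$.
\end{proof}

\section{Five-dimensional horizons with non-exact $X$}

In this section $(M^3,g,X,B)$ satisfies \eqref{ring}, and $X$ is not exact. The operator $\Delta+2\nabla_X$ annihilates constants, so its principal eigenvalue is $0$. By the Krein--Rutman theorem, its adjoint has a positive null function $\Gamma$; see \cite{DL}. This means that
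\[
K=\Gamma X-\tfrac12\,d\Gamma
\]
is divergence-free. Since $X$ is not exact, $K\not\equiv0$.

\begin{lemma}\label{killing}
$K$ is a nowhere vanishing Killing field, and $B\wedge K=0$.
\end{lemma}

\begin{proof}
Since $dX=0$, we have $dK=d\Gamma\wedge X=2X\wedge K$. So
\begin{equation}\label{nablaK}
\nabla_iK_j=S_{ij}+X_iK_j-X_jK_i
\end{equation}
with $S$ symmetric, and $\nabla_iK_j\nabla_jK_i=|S|^2-2|X\wedge K|^2$. The first two equations of \eqref{ring} give
\[
Rc(K,K)=2\nabla X(K,K)-|K|^2\dv X-2|X\wedge K|^2+2|B\wedge K|^2 .
\]
Integrating by parts with $\dv K=0$ and \eqref{nablaK}, we find
\begin{align*}
\int_M\nabla X(K,K)&=-\int_M\langle X,\nabla_KK\rangle=\int_M\big(|X\wedge K|^2-S(X,K)\big),\\
\int_M|K|^2\dv X&=-2\int_M\langle\nabla_XK,K\rangle=-2\int_M\big(|X\wedge K|^2+S(X,K)\big).
\end{align*}
Hence $\int Rc(K,K)=2\int\big(|X\wedge K|^2+|B\wedge K|^2\big)$. Lemma \ref{yano} with $w=1$ now reads
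\[
\int_M\big(|S|^2+2|B\wedge K|^2\big)=0 .
\]
So $K$ is Killing and $B\wedge K=0$. At a zero of $K$, \eqref{nablaK} would give $\nabla K=0$, and then $K\equiv0$.
\end{proof}

Put $r=|K|$, $\omega=K/r^2$ and $a=\langle X,K\rangle$.

\begin{lemma}\label{leaf}
The form $\omega$ is closed, $a$ is a nonzero constant, $X=d\log r+a\omega$, and $B=pr^{-4}K$ for a constant $p\neq0$. On each leaf $\Sigma$ of $\ker\omega$, the function $f=r/|a|$ satisfies \eqref{e1}--\eqref{e2} with $n=2$, $m=3$ and $\varepsilon=p^2/(3a^6)$.
\end{lemma}

\begin{proof}
Contracting \eqref{nablaK} with $K_j$ gives $r\,dr=r^2X-aK$, that is, $X=d\log r+a\omega$. Then $dK=2\,d\log r\wedge K$, so $d\omega=0$. From $dX=0$ we get $da\wedge\omega=0$. Thus, locally,
\[
g=r^2dz^2+g_\Sigma,\qquad K=\partial_z,\qquad\omega=dz,\qquad a=a(z),
\]
where $r$ and $g_\Sigma$ do not depend on $z$.

Write $B=pr^{-4}K$ for a function $p$. The equation $\dv B=0$ gives $K(p)=0$, and $dB=-2X\wedge B$ gives $dp\wedge K=0$. So $p$ is constant. It is nonzero, because integrating the second equation of \eqref{ring} gives $\int|B|^2=3\int|X|^2>0$.

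That same equation now reads
\begin{equation}\label{req}
\frac{\Delta_\Sigma r}{r}+2\frac{|\nabla r|^2}{r^2}+\frac{K(a)+2a^2}{r^2}=\frac{2p^2}{3r^6}.
\end{equation}
So $K(a)+2a^2$, which depends only on $z$, is also independent of $z$. It is therefore a constant $\kappa$ on $M$. At the maximum and at the minimum of $a$ we have $2a^2=\kappa$. Hence $2a^2\leq\kappa$ everywhere, that is, $K(a)\geq0$. Since $\int_MK(a)=0$, we get $2a^2\equiv\kappa$, and $a$ is constant. It is nonzero because $X$ is not exact.

On vectors tangent to $\Sigma$ we have $Rc=Rc_\Sigma-r^{-1}\nabla dr$ and $\nabla X+X\otimes X=r^{-1}\nabla dr$. The first equation of \eqref{ring} therefore gives
\[
Rc_\Sigma=\frac3r\nabla dr+\frac{4p^2}{3r^6}\,g_\Sigma .
\]
This is \eqref{e1}, and \eqref{req} is \eqref{e2}.
\end{proof}

\begin{lemma}\label{ringend}
$X$ is parallel, $B=\pm\sqrt3X$, and $M\cong S^1\times S^2$ is a quotient of $\mathbb R\times S^2$, where the sphere has curvature $4|X|^2$.
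\end{lemma}

\begin{proof}
Each leaf $\Sigma$ is complete, and $r$ is bounded on it. By Lemma \ref{leaf} and Qian's theorem, $\Sigma$ is closed. By Lemma \ref{surface}(ii), $r$ is constant on $\Sigma$. Since also $K(r)=0$, the function $r$ is constant on $M$. Then $X$ and $B$ are constant multiples of $K$, and $K$ is parallel by \eqref{nablaK}. Now \eqref{ring} gives $|B|^2=3|X|^2$ and $Rc_\Sigma=4|X|^2g_\Sigma$.

So the universal cover is $\mathbb R\times S^2$. Deck transformations preserve $K$ and the orientation, so each is a translation times a rotation. A rotation of $S^2$ has fixed points, so the deck group maps injectively to the translations. It is therefore infinite cyclic, and $M$ is the mapping torus of a rotation of $S^2$.
\end{proof}

\section{Electric horizons with $n=3$}

In this section $(M^3,g,f)$ satisfies \eqref{e1}--\eqref{e2} with $\varepsilon=1$. Since the universal cover is compact, we may assume that $M$ is simply connected and oriented. Put $\tau=\frac\mu2f^{-m}$. Then \eqref{e1} can be written as
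\begin{equation}\label{BE}
Rc-\nabla d\log f^m=2\tau^2g+m\,d\log f\otimes d\log f .
\end{equation}
This resembles the equation of a generalized Ricci soliton with torsion $H=2\tau\,dV_g$. Two devices used below come from that setting: pairing a Killing field $K$ with a primitive of $\iota_KH$, as in sigma models with torsion \cite{HS}, and reducing along a vector field that is parallel for a connection with torsion $\pm H$, as in \cite{KS}.

\begin{lemma}\label{xi}
If $M$ has a nonzero Killing field, then for one of the two orientations it has a unit Killing field $\xi$ with $\curl\xi=2\tau\xi$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the $L^2$ norm and product of the measure $f^mdV_g$. For a vector field $V$, let $S_V$ be the symmetric part of $\nabla V$, so that $\nabla_iV_j\nabla_jV_i=|S_V|^2-\frac12|\curl V|^2$. If $\dv(f^mV)=0$, then Lemma \ref{yano} and \eqref{BE} give
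\begin{equation}\label{curl}
\|S_V\|^2+m\|V(\log f)\|^2=\tfrac12\|\curl V\|^2-2\|\tau V\|^2 .
\end{equation}

Let $K\neq0$ be a Killing field. By Lemma \ref{unique}, $K(f)=0$. So \eqref{curl} gives $\|\curl K\|=2\|\tau K\|$. Moreover $\dv(\tau K)=0$. Since $H^2(M;\mathbb R)=0$, there is a vector field $L$ with $\curl L=2\tau K$. Adding a gradient, we may assume that $\dv(f^mL)=0$. Then \eqref{curl} gives
\[
\|S_L\|^2+m\|L(\log f)\|^2=2\|\tau K\|^2-2\|\tau L\|^2 .
\]
The function $\tau f^m$ is constant, and $\curl$ is symmetric with respect to $dV_g$. So $(\curl K,\tau L)=(\tau K,\curl L)=2\|\tau K\|^2$, and
\[
\tfrac12\|\curl K-2\tau L\|^2=2\|\tau L\|^2-2\|\tau K\|^2 .
\]
Adding the last two displayed equations, we see that $L$ is Killing and that $\curl K=2\tau L$.

Thus $K\pm L$ are Killing fields with $\curl(K\pm L)=\pm2\tau(K\pm L)$. At least one of them is nonzero. Call it $\xi$, and choose the orientation so that $\curl\xi=2\tau\xi$. Then
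\begin{equation}\label{dxi}
\nabla_V\xi=\tau\,\xi\times V
\end{equation}
for all $V$. So $|\xi|$ is constant, and we can normalize it to be $1$.
\end{proof}

\begin{lemma}\label{toric}
Suppose that $M$ has a nonzero Killing field and that $f$ is not constant. Then $M=S^3$ and $g$ has the form \eqref{family}. Moreover, $Rc$ has three distinct eigenvalues wherever $\nabla f\neq0$.
\end{lemma}

\begin{proof}
Let $\xi$ be as in Lemma \ref{xi}, and let $\Sigma$ be a local quotient by its flow. The fibers are geodesics, and $f$ descends to $\Sigma$, where it again satisfies \eqref{e2}. By \eqref{dxi} and O'Neill's formulas, the restriction of $Rc$ to $\xi^\perp$ is $(K_\Sigma-2\tau^2)g$, where $K_\Sigma$ is the Gauss curvature. So \eqref{e1} gives $\nabla df=\sigma g_\Sigma$ on $\Sigma$, and Lemma \ref{surface}(i) applies. The constant in that lemma is the same throughout $M$. It is larger than $2$, since $f$ is not constant, so we write it as $\lambda+\lambda^{-1}$ with $\lambda>1$. With $s=f^{-\mu}$, we obtain
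\[
|\nabla f|^2=P:=(s-\lambda^{-1})(\lambda-s).
\]
Thus the only critical values of $f$ are its maximum and minimum. At the critical points $f\neq1$, so $\sigma\neq0$. Hence the critical set is a finite union of nondegenerate circles. Its complement is connected, and is the product of a regular level with an interval. So the regular levels are connected, there are exactly two critical circles, and $M$ is the union of two solid tori.

Where $\nabla f\neq0$, the Killing field $J\nabla f=\partial_\varphi$ on $\Sigma$ gives $g_\Sigma=df^2/P+P\,d\varphi^2$. Since $d\xi=2\tau\,df\wedge d\varphi=-ds\wedge d\varphi$, there is a local fiber coordinate $z$ with
\[
g=\frac{df^2}P+P\,d\varphi^2+(dz-s\,d\varphi)^2 .
\]
The sum of the last two terms is affine in $s$. Evaluating it at $s=\lambda$ and at $s=\lambda^{-1}$, we obtain \eqref{family} with
\[
\varphi_1=\frac{z-\lambda\varphi}{\sqrt{\lambda-\lambda^{-1}}},\qquad
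\varphi_2=\frac{z-\lambda^{-1}\varphi}{\sqrt{\lambda-\lambda^{-1}}} .
\]

The coordinate fields $\partial_z=\xi$ and $\partial_\varphi=\xi\times\nabla f-s\xi$ are defined on all of $M$. So $\partial_{\varphi_1}$ and $\partial_{\varphi_2}$ are global commuting Killing fields, and they identify each regular level with $\mathbb R^2/\Lambda$ for a fixed lattice $\Lambda$. Each of them vanishes on one critical circle, so its orbits are the meridians of the corresponding solid torus. Since $M$ is simply connected, the two meridians generate $\Lambda$. Hence $M=S^3$, and $\varphi_1,\varphi_2$ are independent angles whose periods are fixed by smoothness.

Finally, let $\nu=\nabla f/|\nabla f|$. By \eqref{dxi}, in the frame $(\nu,\xi\times\nu,\xi)$ we have
\[
\nabla df=\begin{pmatrix}\sigma&0&0\\0&\sigma&\tau|\nabla f|\\0&\tau|\nabla f|&0\end{pmatrix}.
\]
The lower block has two distinct eigenvalues, and neither equals $\sigma$. The last assertion follows from \eqref{e1}.
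\end{proof}

We now recall \cite[Theorem 1]{Sh}, which is obtained from a Codazzi-type identity for the Ricci tensor. Suppose that a three-manifold satisfies $\nabla df=\psi(f)Rc+\phi(f)g$ with $\psi\neq0$, and has Ricci eigenvalues $\lambda_1\neq\lambda_2=\lambda_3$. Near a point where $\nabla f$ has a nonzero component in the $\lambda_2$-eigenspace, there are coordinates $(x_1,x_2,x_3)$ in which $g$ is diagonal, with coefficients independent of $x_2$. Equation \eqref{e1} is of this type, with $\psi=f/m$.

\begin{lemma}\label{degenerate}
If $Rc$ has a multiple eigenvalue at each point of a nonempty open set $\Omega$, then $f$ is constant.
\end{lemma}

\begin{proof}
In harmonic coordinates, \eqref{e1}--\eqref{e2} is an analytic system for $(g,f)$. Its principal symbol is triangular, with Laplacians on the diagonal. So it is elliptic, and $g$ and $f$ are real analytic \cite{Mo}.

Suppose that $f$ is not constant. By analyticity and Lemma \ref{unique}, $g$ is not Einstein on any open set. After shrinking $\Omega$, we may assume that $\lambda_1\neq\lambda_2=\lambda_3$ and $\nabla f\neq0$ on $\Omega$.

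We claim that there is a nonzero local Killing field. If $\nabla f$ has a nonzero component in the $\lambda_2$-eigenspace at some point, then $\partial_{x_2}$ is such a field. Otherwise $\nabla f$ spans the $\lambda_1$-eigenspace on $\Omega$, and \eqref{e1} shows that $\nabla df$ is a linear combination of $g$ and $df\otimes df$. Then $|\nabla f|$ is locally a function of $f$. By \eqref{e2} and \eqref{e1}, so are $\Delta f$ and $R$. The level sets are therefore parallel and umbilic, with constant mean curvature, so locally $g=dt^2+b(t)^2g_0$. Since $R$ depends only on $t$, the metric $g_0$ has constant curvature. This proves the claim.

On a simply connected analytic manifold, every local Killing field extends to a global one \cite{No}. By Lemma \ref{toric}, $Rc$ then has three distinct eigenvalues on $\Omega$, which is a contradiction.
\end{proof}

The theorems now follow from the lemmas.

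\begin{proof}[Proof of Theorem \ref{t1}]
Lemma \ref{shoot} gives the solutions, and each can be rescaled to any prescribed $\varepsilon>0$. The functions $f_j$ are nonconstant, and their critical sets have different numbers of components. By Lemma \ref{unique}, the metrics have nonconstant scalar curvature and are pairwise non-homothetic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Lemma \ref{ringend} determines $(M,g,X,B)$. These are the horizon data of $AdS_3\times S^2$; see \cite[(38)]{KL1}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{t3} and \ref{t4}]
Normalize $\varepsilon=1$. If $f$ is constant, then $f=1$ by \eqref{e2}. In that case $g$ is positive Einstein by \eqref{e1}, and so has constant curvature. Theorem \ref{t3} now follows from Lemma \ref{toric}, and Theorem \ref{t4} from Lemma \ref{degenerate}.
\end{proof}

\end{document}
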